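\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Len}{\mathsf{L}}
\newcommand{\ET}{\mathrm{ET}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
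\DeclareMathOperator{\pack}{pack}
\DeclareMathOperator{\med}{med}

\begin{document}
\title[Wasserstein realization of geodesics]{Wasserstein realization of geodesics between compact metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'emoli and Wan conjectured that every geodesic of compact metric measure spaces for Sturm's distance $\DD_p$ is a Wasserstein geodesic over a single compact metric space. We prove the conjecture for $1<p<\infty$ and disprove it for $p=1$. For every $p\in[1,\infty)$, we show that a compact ambient space exists exactly when the spaces along the geodesic are uniformly totally bounded, and that a complete and separable one always exists.

The criterion rests on a refinement of Gromov's embedding theorem: spaces from a uniformly totally bounded class can be placed in one compact space with prescribed relative positions along the edges of any tree. It follows that the corresponding class of metric measure spaces is the image, under a submetry, of a closed set of measures on a compact space.
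\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Several distances between spaces are defined by placing the two spaces isometrically in a third one, comparing them there, and optimizing over the placement. A comparison of sets gives the Gromov-Hausdorff distance \cite{Gr}, while a comparison of probability measures by optimal transport gives the distances $\DD_p$ of Sturm \cite{St1,St2}. In both cases the best ambient space depends on the pair being compared. A geodesic involves a continuum of pairs, and it is not evident that one ambient space can serve all of them. When it does, the geodesic becomes an ordinary motion of sets or of measures, to which the classical theory applies.

In this paper we determine when such an ambient space exists for Sturm's distances.

\vspace{4mm}
\textbf{Geodesics of spaces and the realization problem.}
The Gromov-Hausdorff space of compact metric spaces is geodesic \cite{INT,CM}. Ivanov and Tuzhilin \cite{IT} realized its straight-line geodesics as geodesics for the Hausdorff distance, and M\'emoli and Wan \cite[Theorem 1]{MW} proved that every Gromov-Hausdorff geodesic has such a realization in a compact space. For the distortion distances of M\'emoli \cite{Me}, which are defined without an ambient space, the geodesics with $1<p<\infty$ were classified by Sturm \cite[Theorem 3.1]{St2}. See \cite{BMNN} for recent work on geodesics and submetries for distances of that type.

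Fix $p\in[1,\infty)$. Following \cite{MW}, a $\DD_p$-geodesic $\cX_t=(X_t,\di_t,\mu_t)$, $t\in[0,1]$, of compact metric measure spaces is called \emph{Wasserstein-realizable} if there are a compact metric space $Z$ and isometric embeddings $\psi_t:X_t\to Z$ such that
\begin{equation}\label{eq:real}
\W_p\big((\psi_s)_\sharp\mu_s,(\psi_t)_\sharp\mu_t\big)=\DD_p(\cX_s,\cX_t)\qquad\text{for all }s,t\in[0,1].
\end{equation}
M\'emoli and Wan conjectured that every such geodesic is Wasserstein-realizable \cite[Section 1.2]{MW}. They proved that the realizable geodesics are dense for the uniform distance. They also proved the conjecture for \emph{Hausdorff-bounded} geodesics \cite[Theorem 2]{MW}, along which the Gromov-Hausdorff distance is controlled by $\DD_p$. To our knowledge these are the strongest earlier results. The difficulty is that $\DD_p$ is almost blind to sets of small measure, while $Z$ has to contain every point of every $X_t$.

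\vspace{4mm}
\textbf{Solution of the conjecture.}
Our main result, Theorem \ref{th:main}, gives a complete answer.
\begin{itemize}
\item For $1<p<\infty$ the conjecture is true.
\item For $p=1$ it is false. Any two distinct compact metric measure spaces are joined by a geodesic which is not realizable.
\item For every $p\in[1,\infty)$, a geodesic is realizable if and only if the family $\{X_t\}$ is uniformly totally bounded. No Gromov-Hausdorff continuity of $t\mapsto X_t$ is required.
\end{itemize}
If $Z$ is only required to be complete and separable, there is no obstruction: every rectifiable curve of possibly non-compact spaces lifts to a Wasserstein curve of the same length (Proposition \ref{pr:polish}). For $p>1$ this describes all $\DD_p$-geodesics as displacement interpolations (Corollary \ref{cor:dyn}).

\vspace{4mm}
\textbf{Gromov's embedding theorem with prescribed couplings.}
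Gromov \cite{Gr} showed that the members of a uniformly totally bounded class embed isometrically in one compact space. This gives no control on their relative positions, so it does not yield \eqref{eq:real}. Gluing the spaces one after another gives optimal positions for consecutive spaces, but the covering numbers of the glued space may grow with the number of gluings.

Theorem \ref{th:fold} achieves both goals. Every gluing along a tree can be folded into a compact space that depends only on the class, and the folding is isometric on each pair of adjacent spaces. We deduce that the class, with the distance $\DD_p$, is the image under a submetry of a closed set of measures on that compact space (Theorem \ref{th:sub}). The proof of the folding theorem has two parts:
\begin{itemize}
\item We find a bounded number of $1$-Lipschitz functions on the glued space whose restrictions to each pair of adjacent spaces approximate all the others. The proof is an induction on a packing number, arranged so that the errors do not accumulate.
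\item We combine these families over all scales into exact coordinates, indexed by a product of finite sets. A bounded number of exact coordinates is not to be expected, because the $\ell^\infty$-dimension of graphs of bounded tree-width is unbounded \cite{FHJV}.
\end{itemize}
The theorem is purely metric. In Section \ref{sec:other} we apply it to the Gromov-Hausdorff distance and to spaces of varying total mass.

Some of our tools are borrowed. The scheme of gluing along a partition and passing to the limit appears in \cite{MW}. The Arzel\`a-Ascoli argument for metric couplings is that of \cite[Lemma 3.3]{St1} and \cite[Lemma 6]{DM}. In Section \ref{sec:fold} we use McShane's extensions \cite{McS}, the cutting into periodic distance bands that is familiar from graph partitioning \cite{KPR}, and a compact function space modelled on the one in \cite{Gr}.

\section{Preliminaries and notation}
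\subsection{Metric setting}
All pseudo-metrics are finite valued. For subsets $A,B$ of a pseudo-metric space, $\di(A,B)$ is the infimum of the distances between their points, and equals $+\infty$ if one of the sets is empty. The Hausdorff and Gromov-Hausdorff distances are denoted by $\di_H$ and $\di_{GH}$.

We write $\med(a,b,c)$ for the median of three real numbers. If $a\le c$, it is the point of $[a,c]$ nearest to $b$. The pointwise median of three $1$-Lipschitz functions is $1$-Lipschitz.

For $\varepsilon>0$, let $\pack(X,\varepsilon)$ be the supremum of the cardinalities of the finite subsets of $X$ whose points are at mutual distances strictly greater than $\varepsilon$. Given $D>0$ and $P:(0,\infty)\to\{1,2,\dots\}$, let $\cK(D,P)$ be the class of nonempty compact metric spaces $X$ such that
\[
\diam X\le D,\qquad \pack(X,\varepsilon)\le P(\varepsilon)\quad\text{for all }\varepsilon>0.
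\]
A family of compact spaces is \emph{uniformly totally bounded} if it is contained in some $\cK(D,P)$.

A \emph{coupling} of two metric spaces $X,Y$ is a pseudo-metric $\hat\di$ on $X\sqcup Y$ extending the two metrics. If both diameters are at most $D$, then $\min\{\hat\di,D\}$ is again a coupling.

Curves are continuous and defined on $[0,1]$. For a rectifiable curve, $\Len(s,t)$ denotes the length of its restriction to $[s,t]$. Recall that $t\mapsto\Len(0,t)$ is continuous. A curve $\gamma$ is a \emph{geodesic} if $\di(\gamma_s,\gamma_t)=|t-s|\,\di(\gamma_0,\gamma_1)$ for all $s,t$. By the triangle inequality, it is enough to check the inequality ``$\le$''.

\subsection{Sturm's distances}
Throughout, $1\le p<\infty$. If $Z$ is a complete and separable metric space, $\PP_p(Z)$ is the set of Borel probability measures with finite $p$-th moment. It is complete for the Wasserstein distance $\W_p$. When $Z$ is compact we write $\PP(Z)$; this space is compact and $\W_p$ induces its weak topology. We also use the existence and gluing of optimal plans and the Kantorovich-Rubinstein formula for $\W_1$. All these facts can be found in \cite{Vi}.

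A \emph{metric measure space} $\cX=(X,\di,\mu)$ is a complete and separable metric space with a Borel probability measure of full support. Two such spaces are identified if there is a measure preserving isometry between them. Let $\XX_p$ be the set of spaces with finite $p$-th moment, $\XX_c$ the set of compact ones, and $\XX(D,P)$ the set of those with $X\in\cK(D,P)$. A measure $\mu\in\PP_p(Z)$ determines the element
\[
[\mu]:=(\supp\mu,\di_Z,\mu)\in\XX_p .
\]
For $\cX=(X,\di_X,\mu)$ and $\cY=(Y,\di_Y,\nu)$ in $\XX_p$, Sturm's distance is
\[
\DD_p(\cX,\cY):=\inf_{\hat\di}\W_p^{\hat\di}(\mu,\nu),\qquad
\W_p^{\hat\di}(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\|\hat\di\|_{L^p(\pi)} .
\]
Here $\hat\di$ ranges over the couplings of $X$ and $Y$, and $\Pi(\mu,\nu)$ is the set of measures on $X\times Y$ with marginals $\mu,\nu$. The function $\DD_p$ is a metric on $\XX_p$ \cite{St1,St2}. By definition,
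\begin{equation}\label{eq:lip}
\DD_p([\mu],[\nu])\le\W_p(\mu,\nu)\qquad\text{for all }\mu,\nu\in\PP_p(Z).
\end{equation}

\begin{lemma}\label{lem:AA}
Let $\cX,\cY\in\XX_p$ be as above, and let $\hat\di_n$ be couplings with $\sup_n\W_p^{\hat\di_n}(\mu,\nu)<\infty$. Along a subsequence, $\hat\di_n$ converges pointwise to a coupling $\hat\di$ and $\W_p^{\hat\di_n}(\mu,\nu)\to\W_p^{\hat\di}(\mu,\nu)$. In particular, the infimum defining $\DD_p$ is attained.
\end{lemma}
\begin{proof}
Fix $(x_0,y_0)\in X\times Y$ and put $a:=\di_X(\cdot,x_0)\in L^p(\mu)$ and $b:=\di_Y(\cdot,y_0)\in L^p(\nu)$. The functions $\hat\di_n$ are $1$-Lipschitz on $(X\times Y,\di_X+\di_Y)$. Hence
\[
\hat\di_n(x_0,y_0)\le\W_p^{\hat\di_n}(\mu,\nu)+\|a\|_{L^p(\mu)}+\|b\|_{L^p(\nu)}\le C,
\]
with $C$ independent of $n$. By the Arzel\`a-Ascoli theorem, a subsequence converges pointwise, and uniformly on compact sets, to a limit $\hat\di$. This limit is a coupling.

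We have $|\hat\di_n-\hat\di|(x,y)\le C+a(x)+b(y)$. The laws of $a(x)$ and $b(y)$ under $\pi\in\Pi(\mu,\nu)$ do not depend on $\pi$, so the $p$-th power of this bound is integrable uniformly in $\pi$. Since $\Pi(\mu,\nu)$ is tight, we obtain $\sup_\pi\|\hat\di_n-\hat\di\|_{L^p(\pi)}\to0$, and the costs converge.
\end{proof}

\subsection{Trees of spaces}
Let $T$ be a combinatorial tree with root $o$. It may be infinite, with arbitrary degrees. The parent of a vertex $v\ne o$ is denoted by $v^-$. A subtree is always rooted at its vertex nearest to $o$.

\begin{definition}
A \emph{tree of spaces} over $T$ consists of a nonempty metric space $X_v$ for every vertex $v$, and of a coupling on $Y_v:=X_{v^-}\sqcup X_v$ for every $v\neq o$. We put $Y_o:=X_o$ and $V:=\bigsqcup_vX_v$, and we denote the tree of spaces by $V$. The sets $X_v$ are its \emph{slices} and the sets $Y_v$ are its \emph{links}.
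\end{definition}

A \emph{chain} is a finite sequence in $V$ in which any two consecutive points belong to a common link. Its length is the sum of the consecutive distances. The \emph{glued pseudo-metric} $\di(x,y)$ is the infimum of the lengths of the chains from $x$ to $y$.

\begin{lemma}\label{lem:glue}
Let $V$ be a tree of spaces.
\begin{enumerate}[(i)]
\item The glued pseudo-metric of the slices over a subtree is the restriction of $\di$. In particular, $\di$ extends the given pseudo-metric on every link.
\item A function on $V$ is $1$-Lipschitz if and only if it is $1$-Lipschitz on every link.
\item If $w$ lies on the path in $T$ from $v$ to $v'$, then every chain from $X_v$ to $X_{v'}$ meets $X_w$. Consequently $\di(X_v,X_{v'})\ge\di(X_v,X_w)+\di(X_w,X_{v'})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a chain with endpoints over a subtree $T'$. Suppose that it leaves $T'$, and let $w$ be a visited vertex farthest from $T'$. Let $w'$ be the neighbour of $w$ in the direction of $T'$. Every maximal run of points in $X_w$ is preceded and followed by points of $X_{w'}$. By the triangle inequality in $X_w\sqcup X_{w'}$, deleting the run does not increase the length. After finitely many deletions the chain lies over $T'$, which proves (i). Statement (ii) follows from (i) by summing along chains. Statement (iii) holds because consecutive points of a chain lie over equal or adjacent vertices.
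\end{proof}

\section{Folding a tree of spaces into a compact space}\label{sec:fold}
In this section $D>0$ is fixed, and \emph{all links have diameter at most $D$}.

\subsection{Local nets of Lipschitz functions}
For $U\subset V$, let $\cL(U)$ be the set of functions $U\to[0,D]$ which are $1$-Lipschitz on $Y_v\cap U$ for every $v$. The elements of $\cL(V)$ are $1$-Lipschitz for $\di$; for a general $U$, those of $\cL(U)$ need not be.

\begin{definition}
A family $\mathcal F\subset\cL(U)$ is a \emph{local $\eta$-net} for $U$ if, for every $u\in\cL(U)$ and every vertex $v$, there is $f\in\mathcal F$ such that $|f-u|\le\eta$ on $Y_v\cap U$.
\end{definition}

The function $f$ is allowed to depend on $v$. This is what makes it possible to bound the size of a net independently of the tree.

Given $A\subset V$, the nonempty sets $X_v\setminus A$ form a collection of trees of spaces, one over each connected component of $\{v:X_v\not\subset A\}$. We call them the \emph{components} of $V\setminus A$. Each nonempty set $Y_v\setminus A$ is contained in a link of a single component. Therefore, if every component has a local $\eta$-net with at most $M$ elements, where $M\ge1$, then so does $V\setminus A$. Indeed, we can list each net as $f_1,\dots,f_M$, with repetitions if needed, and join the functions with the same index. If $V\setminus A$ is empty, we use the empty function.

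The next lemma combines a function on $A$ with an unrelated function on $V\setminus A$. The resulting error is the larger of the two errors, rather than their sum.

\begin{lemma}\label{lem:clamp}
Let $A\subset V$, let $\tau:A\to[0,D]$ be $1$-Lipschitz for $\di$, and let $g\in\cL(V\setminus A)$. There is a function $\tau*g\in\cL(V)$, equal to $\tau$ on $A$, with the following property. Suppose that $u\in\cL(V)$ and $x\in V\setminus A$ satisfy $|g(x)-u(x)|\le\eta$, and that one of these conditions holds:
\begin{enumerate}[(a)]
\item there is $B\subset A$ such that $|\tau-u|\le\eta$ on $B$ and every chain from $x$ to $A$ meets $B$;
\item $\di(x,A)\ge D$.
\end{enumerate}
Then $|(\tau*g)(x)-u(x)|\le\eta$.
\end{lemma}
\begin{proof}
For $x\in V$ define
\[
\tau^-(x):=\max\Big\{0,\sup_{z\in A}\big(\tau(z)-\di(x,z)\big)\Big\},\qquad
\tau^+(x):=\min\Big\{D,\inf_{z\in A}\big(\tau(z)+\di(x,z)\big)\Big\}.
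\]
These functions are $1$-Lipschitz, satisfy $0\le\tau^-\le\tau^+\le D$, and agree with $\tau$ on $A$. Set
\[
f=\tau*g:=\begin{cases}\tau&\text{on }A,\\ \med(\tau^-,g,\tau^+)&\text{on }V\setminus A.\end{cases}
\]
Let $x,z$ belong to a common link. If both are in $A$, or both are outside $A$, then $|f(x)-f(z)|\le\di(x,z)$ by the assumptions on $\tau$ and $g$. If $z\in A$ and $x\notin A$, the same inequality follows from $\tau^-(x)\le f(x)\le\tau^+(x)$. Thus $f\in\cL(V)$.

Now let $u$ and $x$ be as in the statement. We claim that
\begin{equation}\label{eq:compat}
|\tau(z)-u(x)|\le\di(x,z)+\eta\qquad\text{for all }z\in A.
\end{equation}
In case (b) this holds because both values lie in $[0,D]$. In case (a), a chain of length $l$ from $x$ to $z$ contains a point $b\in B$, and
\[
|\tau(z)-u(x)|\le\di(z,b)+\eta+\di(b,x)\le l+\eta .
\]
Taking the infimum over the chains gives \eqref{eq:compat}. It follows that $\tau^-(x)\le u(x)+\eta$ and $\tau^+(x)\ge u(x)-\eta$. Hence
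\[
u(x)-\eta\le\min\{\tau^+(x),g(x)\}\le f(x)\le\max\{\tau^-(x),g(x)\}\le u(x)+\eta.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:net}
For every $\varepsilon>0$ and every integer $n\ge0$ there is an integer $M_n=M_n(D,\varepsilon)$ with the following property. Every tree of spaces with $\pack(X_v,\varepsilon)\le n$ for all $v$ has a local $7\varepsilon$-net with at most $M_n$ elements.
\end{proposition}
\begin{proof}
Put $\eta:=7\varepsilon$. In this proof ``net'' means ``local $\eta$-net''. Since slices are nonempty, the case $n=0$ is vacuous, and we set $M_0:=1$. Let $n\ge1$ and suppose that $M_{n-1}$ has been found.

The \emph{height} of a vertex is $h_v:=\di(X_o,X_v)$. Lemma \ref{lem:glue}(iii) gives
\begin{equation}\label{eq:height}
\di(X_w,X_v)\le h_v-h_w\qquad\text{if $w$ is an ancestor of $v$.}
\end{equation}
Together with the bound on the diameter of the links, this yields
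\begin{equation}\label{eq:step}
h_{v^-}\le h_v\le h_{v^-}+D,\qquad h_v\le\di(x,X_o)\le h_v+D\quad\text{for }x\in X_v .
\end{equation}

\medskip
\textbf{Step 1}: if all heights are less than $\varepsilon$, there is a net with at most $S:=\lfloor1+D/\varepsilon\rfloor^nM_{n-1}$ elements.

Let $A:=\{x\in V:\di(x,X_o)<2\varepsilon\}$. Every slice $X_v$ contains a point at distance less than $\varepsilon$ from $X_o$. That point is at distance greater than $\varepsilon$ from each point of $X_v\setminus A$, so
\[
\pack(X_v\setminus A,\varepsilon)\le n-1 .
\]
By the inductive hypothesis applied to its components, $V\setminus A$ has a net $\mathcal G$ with at most $M_{n-1}$ elements.

Choose a maximal subset $\{z_1,\dots,z_k\}$ of $X_o$ with mutual distances greater than $\varepsilon$. Then $k\le n$, and each point of $A$ is within $3\varepsilon$ of some $z_i$. Divide the $1$-Lipschitz functions $\tau:A\to[0,D]$ into classes according to the vector $(\lfloor\tau(z_i)/\varepsilon\rfloor)_{i\le k}$. There are at most $\lfloor1+D/\varepsilon\rfloor^n$ classes, and two functions in one class differ by at most $3\varepsilon+\varepsilon+3\varepsilon=\eta$ on $A$. Let $\mathcal T$ consist of one function from each class.

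Given $u\in\cL(V)$ and a vertex $v$, choose $\tau\in\mathcal T$ within $\eta$ of $u$ on $A$, and $g\in\mathcal G$ within $\eta$ of $u$ on $Y_v\setminus A$. By Lemma \ref{lem:clamp}(a) with $B=A$, the function $\tau*g$ is within $\eta$ of $u$ on $Y_v$. So the functions $\tau*g$ form the required net.

\medskip
\textbf{Step 2}: if all heights are less than $j\varepsilon$, where $j\geq 1$, there is a net with at most $S^j$ elements.

We use induction on $j$, the case $j=1$ being Step 1. Let $j\ge2$. The vertices with $h_v<\varepsilon$ form a subtree containing $o$; let $A$ be the union of their slices. By Lemma \ref{lem:glue}(i) and Step 1, $A$ has a net $\mathcal T$ with at most $S$ elements, all of which are $1$-Lipschitz for $\di$.

Each component of $V\setminus A$ lies over a vertex $w$ with $h_w\ge\varepsilon>h_{w^-}$ and over all the descendants of $w$. By Lemma \ref{lem:glue}(i) and \eqref{eq:height}, its heights measured from $X_w$ are less than $(j-1)\varepsilon$. Hence $V\setminus A$ has a net $\mathcal G$ with at most $S^{j-1}$ elements.

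We check that the functions $\tau*g$, with $\tau\in\mathcal T$ and $g\in\mathcal G$, form a net. Let $u\in\cL(V)$ and let $v$ be a vertex. If $h_v<\varepsilon$, then $Y_v\subset A$, and we take $\tau$ within $\eta$ of $u$ on $Y_v$ and any $g$. Otherwise $X_v$ belongs to a component with root $w$. Put $B:=X_{w^-}$. Choose $\tau$ within $\eta$ of $u$ on $B$, and $g$ within $\eta$ of $u$ on $Y_v\setminus A$. We have $Y_v\cap A\subset B$, and every chain from $Y_v\setminus A$ to $A$ meets $B$. Lemma \ref{lem:clamp}(a) gives $|\tau*g-u|\le\eta$ on $Y_v$.

\medskip
\textbf{Step 3}: arbitrary heights.

Put $J:=\lceil9D/\varepsilon\rceil$. For $i=0,1$, let $A_i$ be the union of the slices $X_v$ such that
\[
h_v\in[0,D]+5iD+10D\,\mathbb Z .
\]
The gaps between these bands are open intervals of length $9D$, and numbers in different gaps differ by more than $D$. By \eqref{eq:step}, the numbers $h_v$ over a component of $V\setminus A_i$ lie in a single gap. By Lemma \ref{lem:glue}(i) and \eqref{eq:height}, the heights of that component, measured from its own root, are less than $9D\le J\varepsilon$. Step 2 provides a net $\mathcal G_i$ for $V\setminus A_i$ with at most $S^J$ elements.

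By \eqref{eq:step}, the $1$-Lipschitz function $\di(\cdot,X_o)$ maps $A_i$ into $[0,2D]+5iD+10D\,\mathbb Z$. Hence $\di(A_0,A_1)\ge3D$. A link has diameter at most $D$, so it is at distance at least $D$ from one of the sets $A_0,A_1$. Let $0_i$ be the zero function on $A_i$. By Lemma \ref{lem:clamp}(b), the functions $0_i*g$, with $i\in\{0,1\}$ and $g\in\mathcal G_i$, form a net for $V$. We can therefore take $M_n:=2S^J$.
\end{proof}

\subsection{The compact ambient space}
We now turn the approximate coordinates into exact ones.

\begin{theorem}\label{th:fold}
For every $D$ and $P$ there is a compact metric space $K=K(D,P)$ with the following property. Let $V$ be any tree of spaces with slices in $\cK(D,P)$ and links of diameter at most $D$. Then there is a $1$-Lipschitz map $F:V\to K$ which preserves the distances within every link.
\end{theorem}
\begin{proof}
Put $\eta_k:=2^{-k}D$ for $k\ge0$. For $k\ge1$ let $N_k:=M_{P(\eta_k/7)}(D,\eta_k/7)$, and let $\Omega:=\prod_{k\ge1}\{1,\dots,N_k\}$. Define $K$ as the set of functions $\xi:\Omega\to[0,D]$ such that, for every $k\ge1$,
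\[
|\xi(\omega)-\xi(\omega')|\le4\eta_k\quad\text{whenever }(\omega_1,\dots,\omega_k)=(\omega'_1,\dots,\omega'_k).
\]
We endow $K$ with the supremum distance, for which it is complete. Every element of $K$ is within $4\eta_k$ of a $[0,D]$-valued function of the first $k$ entries, and these functions form a finite-dimensional cube. Thus $K$ is compact.

Let $V$ be as in the statement. By Proposition \ref{pr:net}, for every $k\ge1$ it has a local $\eta_k$-net $g_{k,1},\dots,g_{k,N_k}$. For $\omega\in\Omega$ define
\[
f_{\omega,0}:=0,\qquad
f_{\omega,k}:=\med\big(f_{\omega,k-1}-\eta_{k-1},\ g_{k,\omega_k},\ f_{\omega,k-1}+\eta_{k-1}\big).
\]
At each point, $f_{\omega,k}$ lies between $f_{\omega,k-1}$ and $g_{k,\omega_k}$. By induction it is $1$-Lipschitz, takes values in $[0,D]$, and depends only on $\omega_1,\dots,\omega_k$. Since $|f_{\omega,k}-f_{\omega,k-1}|\le\eta_{k-1}$, the sequence converges uniformly to some $f_\omega\in\cL(V)$, and $|f_\omega-f_{\omega,k}|\le2\eta_k$. Hence
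\[
F(x)(\omega):=f_\omega(x)
\]
defines a $1$-Lipschitz map $F:V\to K$.

Let $x,y\in Y_v$, and put $u:=\min\{\di(x,\cdot),D\}\in\cL(V)$. For every $k\geq1$ choose $\omega_k$ such that $|g_{k,\omega_k}-u|\le\eta_k$ on $Y_v$. We claim that $|f_{\omega,k}-u|\le\eta_k$ on $Y_v$ for all $k$. This is clear for $k=0$. If it holds for $k-1$, then at every point of $Y_v$ the value of $u$ lies in the interval $[f_{\omega,k-1}-\eta_{k-1},f_{\omega,k-1}+\eta_{k-1}]$. Projecting $g_{k,\omega_k}$ onto this interval does not increase its distance from $u$, which proves the claim. Therefore $f_\omega=u$ on $Y_v$, and
\[
\di_K(F(x),F(y))\ge|u(x)-u(y)|=\di(x,y).\qedhere
\]
\end{proof}

Applied to the tree of all possible gluings, the theorem gives an extension property of Urysohn type inside a compact space.

\begin{corollary}\label{cor:ext}
There is a nonempty family $\cE$ of subsets of $K=K(D,P)$, each belonging to $\cK(D,P)$, with the following property. For every $E\in\cE$, every $Y\in\cK(D,P)$ and every coupling $\hat\di\le D$ of $E$ and $Y$, there is an isometric embedding $\psi:Y\to K$ such that
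\[
\psi(Y)\in\cE,\qquad\di_K(x,\psi(y))=\hat\di(x,y)\quad\text{for all }x\in E,\ y\in Y.
\]
\end{corollary}
\begin{proof}
Fix a set of representatives for the isometry classes in $\cK(D,P)$. Let $T$ be the tree of finite sequences $v=(X_0,\hat\di_1,X_1,\dots,\hat\di_m,X_m)$, $m\ge0$, where the $X_i$ are representatives, $X_0$ is a point, and $\hat\di_i\le D$ is a coupling of $X_{i-1}$ and $X_i$. The parent of $v$ is obtained by deleting its last two entries. Take a copy of $X_m$ as the slice $X_v$, and take $\hat\di_m$ as the coupling on $Y_v$. Let $F$ be given by Theorem \ref{th:fold}, and set $\cE:=\{F(X_v):v\in T\}$.

Let $E=F(X_v)$. We may assume that $Y$ is a representative. Through the isometry $F|_{X_v}$, the coupling $\hat\di$ becomes a coupling of $X_v$ and $Y$, so it determines a child $w$ of $v$. The restriction of $F$ to $X_w$ is the required embedding.
\end{proof}

\section{Wasserstein realization of geodesics}
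\subsection{Lifting of rectifiable curves}
\begin{definition}
Let $(\cX_t)$ be a rectifiable curve in $(\XX_p,\DD_p)$, and let $Z$ be a complete and separable metric space. A \emph{lift} of the curve in $Z$ is a family $(\mu_t)_{t\in[0,1]}\subset\PP_p(Z)$ such that
\begin{equation}\label{eq:lift}
[\mu_t]=\cX_t,\qquad\W_p(\mu_s,\mu_t)\le\Len(s,t)\qquad\text{for all }s\le t.
\end{equation}
\end{definition}

By \eqref{eq:lip}, a lift has the same length as the curve on every subinterval. For a geodesic we have $\Len(s,t)=\DD_p(\cX_s,\cX_t)$, so equality holds in \eqref{eq:lift}. Thus a geodesic in $\XX_c$ is Wasserstein-realizable if and only if it has a lift in a compact space.

Put $Q_n:=\{i2^{-n}:0\le i\le2^n\}$ and $Q:=\bigcup_nQ_n$.

\begin{lemma}\label{lem:dyadic}
A family $(\mu_t)_{t\in Q}\subset\PP_p(Z)$ which satisfies \eqref{eq:lift} for $s,t\in Q$ extends to a lift.
\end{lemma}
\begin{proof}
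The family is uniformly continuous, because $\Len(0,\cdot)$ is. Since $\PP_p(Z)$ is complete, it extends continuously to $[0,1]$, and the inequality in \eqref{eq:lift} persists. By \eqref{eq:lip}, the curve $t\mapsto[\mu_t]$ is continuous. It agrees with $\cX_t$ on $Q$, and hence everywhere.
\end{proof}

\begin{proposition}\label{pr:polish}
Every rectifiable curve in $(\XX_p,\DD_p)$ has a lift in some complete and separable metric space.
\end{proposition}
\begin{proof}
Write $\cX_t=(X_t,\di_t,\mu_t)$. For each $n$, choose optimal couplings between the consecutive spaces $X_t$, $t\in Q_n$. They form a tree of spaces over a path; let $\rho_n$ be its glued pseudo-metric. We apply Lemma \ref{lem:glue}(i) and the triangle inequality for $\W_p$ in the completion of the metric quotient. This gives
\[
\W_p^{\rho_n}(\mu_s,\mu_t)\le\Len(s,t)\qquad\text{for }s<t\text{ in }Q_n .
\]
There are countably many pairs $s<t$ in $Q$. By Lemma \ref{lem:AA} and a diagonal argument, a subsequence of $(\rho_n)$ converges pointwise to a pseudo-metric $\rho$ on $\bigsqcup_{t\in Q}X_t$. It extends every $\di_t$ and satisfies $\W_p^{\rho}(\mu_s,\mu_t)\le\Len(s,t)$ for all $s<t$ in $Q$.

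Let $Z$ be the completion of the metric quotient of this space. It is separable because $Q$ is countable. The images of the measures $\mu_t$, $t\in Q$, satisfy the assumption of Lemma \ref{lem:dyadic}.
\end{proof}

For a uniformly totally bounded class, the ambient space can be taken compact and independent of the curve. Recall that a $1$-Lipschitz map $q:A\to B$ between metric spaces is a \emph{submetry} if, for all $a\in A$ and $b\in B$, there is $a'\in A$ with $q(a')=b$ and $\di_A(a,a')=\di_B(q(a),b)$.

\begin{theorem}\label{th:sub}
Let $K=K(D,P)$. There is a nonempty compact set $\cC\subset\PP(K)$ such that, for every $p\in[1,\infty)$:
\begin{enumerate}[(i)]
\item the map $\mu\mapsto[\mu]$ is a submetry from $(\cC,\W_p)$ onto $(\XX(D,P),\DD_p)$;
\item every rectifiable curve $(\cX_t)$ in $(\XX(D,P),\DD_p)$ has a lift with values in $\cC$, starting at any prescribed $\mu_0\in\cC$ with $[\mu_0]=\cX_0$.
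\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cC_0:=\{\mu\in\PP(K):\supp\mu\in\cE\}$, with $\cE$ as in Corollary \ref{cor:ext}, and let $\cC$ be the weak closure of $\cC_0$. If $\mu_n\to\mu$ weakly, every point of $\supp\mu$ is a limit of points of $\supp\mu_n$. The bounds on the diameter and on the packing numbers therefore pass to the limit, and $[\mu]\in\XX(D,P)$ for every $\mu\in\cC$.

(i) The map is $1$-Lipschitz by \eqref{eq:lip}. Let $\cY=(Y,\di_Y,m)\in\XX(D,P)$, and suppose first that $\mu\in\cC_0$. By Lemma \ref{lem:AA} there is an optimal coupling of $\supp\mu$ and $Y$. It remains an optimal coupling after truncation at $D$. Let $\psi$ be the embedding given by Corollary \ref{cor:ext} for the truncated coupling. Then $\nu:=\psi_\sharp m$ belongs to $\cC_0$ and satisfies
\begin{equation}\label{eq:sub}
[\nu]=\cY,\qquad\W_p(\mu,\nu)=\DD_p([\mu],\cY).
\end{equation}
For a general $\mu\in\cC$, take $\mu_n\in\cC_0$ converging to $\mu$, and let $\nu_n\in\cC_0$ be the corresponding measures. A subsequence of $(\nu_n)$ converges to some $\nu\in\cC$. By \eqref{eq:lip}, both identities in \eqref{eq:sub} pass to the limit.

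(ii) For each $n$, start at $\mu_0^n:=\mu_0$ and apply (i) successively at the times in $Q_n$. We obtain measures $\mu^n_t\in\cC$ with $[\mu_t^n]=\cX_t$, whose consecutive $\W_p$-distances equal the corresponding $\DD_p$-distances. By the triangle inequality they satisfy \eqref{eq:lift} on $Q_n$. Since $\cC$ is compact, along a subsequence $\mu^n_t$ converges for every $t\in Q$. The limits satisfy \eqref{eq:lift} on $Q$. Lemma \ref{lem:dyadic} extends them to a lift, which takes values in the closed set $\cC$.
\end{proof}

\subsection{The role of the exponent}
For $p>1$, the strict convexity of $L^p$ forces all the mass to move at bounded speed along a geodesic, however light a portion of it may be.

\begin{lemma}\label{lem:speed}
Let $1<p<\infty$, and let $(\mu_t)$ be a lift in $(Z,\di)$ of a $\DD_p$-geodesic. Put $S_t:=\supp\mu_t$, and assume that $R:=\max\{\diam S_0,\diam S_1\}$ is finite. Then
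\[
\di_H(S_s,S_t)\le R\,|t-s|\qquad\text{for all }s,t\in[0,1].
\]
\end{lemma}
\begin{proof}
Let $L:=\DD_p([\mu_0],[\mu_1])$. We may assume $L>0$ and $s<t$. By gluing three optimal plans we find random points $\xi_0,\xi_s,\xi_t,\xi_1$, with laws $\mu_0,\mu_s,\mu_t,\mu_1$, such that
\[
a:=\di(\xi_0,\xi_s),\qquad b:=\di(\xi_s,\xi_t),\qquad c:=\di(\xi_t,\xi_1)
\]
have $L^p$-norms $sL$, $(t-s)L$ and $(1-t)L$. Since $\min\{\di,R\}$ defines a coupling of $S_0$ and $S_1$,
\[
L\le\big\|\min\{\di(\xi_0,\xi_1),R\}\big\|_p\le\|a+b+c\|_p\le\|b\|_p+\|a+c\|_p\le L .
\]
All these inequalities are thus equalities. The second one shows that $a+b+c\le R$ almost surely. By the equality case of Minkowski's inequality, the third one gives $b=(t-s)(a+b+c)$ almost surely. Hence $\di(\xi_s,\xi_t)\le R(t-s)$ almost surely. The closed set $\{x:\di(x,S_t)\le R(t-s)\}$ has full $\mu_s$-measure, so it contains $S_s$. The same holds with $S_s$ and $S_t$ exchanged.
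\end{proof}

For $p=1$, the mass can instead be moved in successive portions, and each portion can be spread over its own set of midpoints.

\begin{lemma}\label{lem:counter}
Any two distinct $\cX,\cY\in\XX_c$ are joined by a $\DD_1$-geodesic in $\XX_c$ whose spaces are not uniformly totally bounded. If $\cX$ and $\cY$ are finite, every space along the geodesic can be taken finite.
\end{lemma}
\begin{proof}
Let $L:=\DD_1(\cX,\cY)>0$. By Lemma \ref{lem:AA} and the Kuratowski embedding, there are compactly supported measures $\mu,\nu$ on a separable Banach space $B$ with $[\mu]=\cX$, $[\nu]=\cY$ and $\W_1(\mu,\nu)=L$. Let $\pi$ be an optimal plan between them.

We work in $Z:=B\times c_0$ with the maximum norm, and identify $B$ with $B\times\{0\}$. Let $(e_j)$ be the standard basis of $c_0$, and set
\[
m_j(x,y):=\Big(\frac{x+y}{2},\ \frac{\|x-y\|}{2}\,e_j\Big),\qquad
\sigma_n:=\frac1n\sum_{j=1}^n(m_j)_\sharp\pi .
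\]
Each $m_j(x,y)$ is at distance $\|x-y\|/2$ from both $x$ and $y$. Therefore
\begin{equation}\label{eq:half}
\W_1(\mu,\sigma_n)\le L/2,\qquad\W_1(\sigma_n,\nu)\le L/2 .
\end{equation}
The support of $\sigma_n$ is the compact set $\bigcup_{j\le n}m_j(\supp\pi)$. Some pair $(x,y)\in\supp\pi$ satisfies $\|x-y\|\ge L$, so this support contains $n$ points at mutual distances at least $L/2$.

Put $\mu_0:=\mu$. For $n\ge1$ and $t\in I_n:=[2^{-n},2^{1-n}]$, let $\theta(t)$ be the distance from $t$ to the nearer endpoint of $I_n$, and define the probability measure
\[
\mu_t:=\big(1-t-\theta(t)\big)\mu+2\theta(t)\,\sigma_n+\big(t-\theta(t)\big)\nu .
\]
At the endpoints of $I_n$ it equals $(1-t)\mu+t\nu$. In particular, the definition is consistent, $\mu_1=\nu$, and $\W_1(\mu_0,\mu_{2^{-n}})\le2^{-n}L$. For $s<t$ in the same half of $I_n$,
\[
\mu_t-\mu_s=\begin{cases}2(t-s)(\sigma_n-\mu)&\text{in the first half},\\ 2(t-s)(\nu-\sigma_n)&\text{in the second half}.\end{cases}
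\]
By \eqref{eq:half} and the Kantorovich-Rubinstein formula, $t\mapsto\mu_t$ is $L$-Lipschitz on each half, and hence on $[0,1]$. By \eqref{eq:lip}, $t\mapsto[\mu_t]$ is a geodesic from $\cX$ to $\cY$.

Every $\supp\mu_t$ is compact, and it is finite if $\cX$ and $\cY$ are finite. For $t$ in the interior of $I_n$ we have $\pack(\supp\mu_t,L/3)\ge n$, so the supports are not uniformly totally bounded.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $1\le p<\infty$.
\begin{enumerate}[(i)]
\item A geodesic $\cX_t=(X_t,\di_t,\mu_t)$ in $(\XX_c,\DD_p)$ is Wasserstein-realizable if and only if the family $\{X_t\}_{t\in[0,1]}$ is uniformly totally bounded.
\item If $p>1$, every geodesic in $(\XX_c,\DD_p)$ is Wasserstein-realizable. Moreover,
\[
\di_{GH}(X_s,X_t)\le|t-s|\max\{\diam X_0,\diam X_1\}.
\]
\item If $p=1$, any two distinct points of $\XX_c$ are joined by a geodesic in $\XX_c$ which is not Wasserstein-realizable. Every nonconstant geodesic in $\XX_c$ is a uniform limit of such geodesics with the same endpoints.
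\end{enumerate}
\end{theorem}
\begin{proof}
(i) The nonempty closed subsets of a compact space form a uniformly totally bounded family, so the condition is necessary. It is sufficient by Theorem \ref{th:sub}.

(ii) By Proposition \ref{pr:polish} the geodesic has a lift in a complete and separable space $Z$. Its supports $S_t$ are isometric to the spaces $X_t$, so they are compact. By Lemma \ref{lem:speed} they satisfy $\di_H(S_s,S_t)\le R|t-s|$, where $R=\max\{\diam X_0,\diam X_1\}$. This gives the stated estimate. It also shows that, for every $n$, the set $\bigcup_{t\in[0,1]}S_t$ lies within distance $2^{-n}R$ of the compact set $\bigcup_{t\in Q_n}S_t$. Hence $\bigcup_tS_t$ is totally bounded, and its closure is a compact space which realizes the geodesic.

(iii) The first assertion follows from Lemma \ref{lem:counter} and (i). Let $(\cX_t)$ be a geodesic of length $L>0$ and let $0<\delta<1$. Replace its restriction to $[0,\delta]$ by the geodesic from $\cX_0$ to $\cX_\delta$ given by Lemma \ref{lem:counter}, linearly reparametrized. The new curve is $L$-Lipschitz and has the same endpoints, so it is a geodesic. It is not realizable by (i), and its uniform distance from $(\cX_t)$ is at most $2\delta L$.
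\end{proof}

\subsection{Displacement interpolation}
We use the following theorem of Lisini \cite[Theorem 5]{Li}. Let $Z$ be complete and separable, let $1<p<\infty$, and let $(\mu_t)$ be a Lipschitz curve in $\PP_p(Z)$. Then there is a probability measure $\boldsymbol\eta$ on $C([0,1],Z)$, concentrated on absolutely continuous curves, such that
\[
(\mathsf e_t)_\sharp\boldsymbol\eta=\mu_t\quad\text{for all }t,\qquad
\int|\dot\gamma_t|^p\,\dd\boldsymbol\eta(\gamma)=|\dot\mu_t|^p\quad\text{for a.e. }t.
\]
Here $\mathsf e_t(\gamma)=\gamma_t$, and the dots denote metric derivatives.

\begin{corollary}\label{cor:dyn}
Let $1<p<\infty$. A curve $(\cX_t)$ in $\XX_p$ is a $\DD_p$-geodesic if and only if there are a complete and separable space $(Z,\di)$ and a probability measure $\boldsymbol\eta$ on the geodesics of $Z$ such that
\[
\cX_t=[(\mathsf e_t)_\sharp\boldsymbol\eta]\quad\text{for all }t,\qquad
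\int\di^p(\gamma_0,\gamma_1)\,\dd\boldsymbol\eta(\gamma)=\DD_p^p(\cX_0,\cX_1).
\]
If all the spaces $\cX_t$ are compact, $Z$ can be taken compact.
\end{corollary}
\begin{proof}
Put $L:=\DD_p(\cX_0,\cX_1)$. If $\boldsymbol\eta$ exists, then $t\mapsto(\mathsf e_t)_\sharp\boldsymbol\eta$ is $L$-Lipschitz for $\W_p$, and $(\cX_t)$ is a geodesic by \eqref{eq:lip}. Conversely, take the lift of a geodesic given by Proposition \ref{pr:polish}, or by Theorem \ref{th:main}(ii) in the compact case. It has constant speed $L$. The measure provided by Lisini's theorem satisfies
\[
L^p\le\int\di^p(\gamma_0,\gamma_1)\,\dd\boldsymbol\eta\le\int\!\!\int_0^1|\dot\gamma_t|^p\,\dd t\,\dd\boldsymbol\eta=L^p .
\]
Since $p>1$, equality forces $\boldsymbol\eta$-almost every $\gamma$ to have constant speed $\di(\gamma_0,\gamma_1)$, that is, to be a geodesic.
\end{proof}

\section{Other distances of Gromov type}\label{sec:other}
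Corollary \ref{cor:ext} does not involve measures, so the same space $K(D,P)$ serves for other distances defined through couplings. We give two instances.

\subsection{The Gromov-Hausdorff distance}
In the next statement the distances between consecutive spaces need not be summable, nor tend to zero.

\begin{proposition}
Every sequence $(X_n)$ in $\cK(D,P)$ has isometric copies $E_n\subset K(D,P)$ such that $\di_H(E_n,E_{n+1})=\di_{GH}(X_n,X_{n+1})$ for all $n$.
\end{proposition}
\begin{proof}
The Gromov-Hausdorff distance between two compact spaces is attained by a coupling (see \cite{CM} and \cite[Section 2.3]{MW}). Truncating the coupling at $D$ does not increase the Hausdorff distance. Starting from any member of $\cE$, we obtain the sets $E_n\in\cE$ one after another from Corollary \ref{cor:ext}.
\end{proof}

\subsection{Spaces of varying total mass}
For finite measures on a complete and separable space $(Z,\di)$, consider
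\[
\mathsf D_{\ET}(\mu_1,\mu_2):=\inf_{\boldsymbol\gamma}\Big(\sum_{i=1}^2D_F(\gamma_i\|\mu_i)+\int\ell(\di(x,y))\,\dd\boldsymbol\gamma\Big)^a .
\]
Here $\boldsymbol\gamma$ is a finite measure on $Z\times Z$ with marginals $\gamma_i$, $D_F$ is a Csisz\'ar divergence, and $0<a\le1$. We assume that $\mathsf D_{\ET}$ is \emph{regular} in the sense of De Ponti and Mondino \cite[Definition 2]{DM}. In particular, $\ell$ is nondecreasing and $\mathsf D_{\ET}$ is a complete metric inducing the weak topology. The Hellinger-Kantorovich distance is an example.

Let $\DD_{\ET}$ be the infimum of $\mathsf D_{\ET}$ over isometric embeddings into a common space. We need three facts from \cite{DM}:
\begin{itemize}
\item $\DD_{\ET}$ is a metric on the isomorphism classes of spaces with finite measure, and convergence for it is weak convergence in a common ambient space \cite[Theorems 2 and 3]{DM};
\item $\DD_{\ET}$ is attained by a metric coupling $\hat\di$ and a measure $\boldsymbol\gamma$ on the product of the two spaces \cite[Lemma 6]{DM};
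\item $D_F$ is invariant under injective Borel maps between Polish spaces \cite[Lemma 4]{DM}.
\end{itemize}

\begin{proposition}
Let $(\cX_t)$ be a $\DD_{\ET}$-rectifiable curve of spaces with finite nonzero measures, whose supports belong to $\cK(D,P)$. There are finite measures $\mu_t$ on $K(D,P)$ such that $[\mu_t]=\cX_t$ and $\mathsf D_{\ET}(\mu_s,\mu_t)\le\Len(s,t)$ for all $s\le t$.
\end{proposition}
\begin{proof}
Let $\mu$ be a finite measure with support in $\cE$, and let $\cY$ be a space with support in $\cK(D,P)$. Take an optimal pair $(\hat\di,\boldsymbol\gamma)$ for $[\mu]$ and $\cY$. Since $\ell$ is nondecreasing, we may truncate $\hat\di$ at $D$. Apply Corollary \ref{cor:ext} and push $\boldsymbol\gamma$ forward to $K\times K$. By the invariance of $D_F$, we obtain a measure $\nu$ with support in $\cE$ such that $[\nu]=\cY$ and $\mathsf D_{\ET}(\mu,\nu)=\DD_{\ET}([\mu],\cY)$.

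Iterating, we find for every $n$ measures $\mu^n_t$, $t\in Q_n$, with the required properties on $Q_n$. For fixed $t$, the mass of $\mu_t^n$ does not depend on $n$, so these measures lie in a weakly compact set. A diagonal subsequence converges for every $t\in Q$. The map $\mu\mapsto[\mu]$ is $1$-Lipschitz and $\mathsf D_{\ET}$ is complete, so we conclude as in Lemma \ref{lem:dyadic}.
\end{proof}

\end{document}
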